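\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\C{\mathbb{C}}
\def\D{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the nonexistence of the ``general analytic solution''
of the Kuramoto--Sivashinsky travelling wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{R\'esum\'e}.
Les ondes progressives m\'eromorphes de l'\'equation de Kuramoto et
Sivashinsky sont toutes connues. Nous d\'emontrons que toute autre onde
progressive poss\`ede un point de branchement d'ordre infini, et qu'elle ne
s'obtient ni par des \'equations lin\'eaires ni par des \'equations d'ordre
un ou deux.

\textit{English abstract}.
The meromorphic solutions of $\nu u'''+bu''+\mu u'+u^2/2+A=0$ have been
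classified by Eremenko. His theorem leaves room for single-valued solutions
with essential singularities or a natural boundary. We prove that there are
none. For all values of the parameters, every singular point on the circle of
convergence of any solution is described by a convergent psi-series, and every
solution which is not meromorphic in $\C$ has a branch point of infinite order.
The proof rests on an integral identity between three squares. We also show
that these branched solutions cannot be obtained by solving linear equations
and algebraic differential equations of order at most two.
\end{abstract}

\noindent\textit{Keywords}: Kuramoto--Sivashinsky equation, movable
singularities, psi-series, natural boundary, subequation, irreducibility.

\tableofcontents

\section{Setting of the problem}

The Painlev\'e test can show that \emph{some} solutions of a differential
equation are branched. Since it is local, it does not decide whether a
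\emph{given} solution, unbranched near one singularity, remains unbranched when
it is continued. We settle this global question for the ordinary differential
equation (ODE)
\begin{equation}
\nu u'''+bu''+\mu u'+\frac{u^2}{2}+A=0,\qquad
(\nu,b,\mu,A)\in\C^4,\quad \nu\neq0,
\label{KS}
\end{equation}
which governs the travelling waves of the equation of Kuramoto and
Sivashinsky (KS).

Exactly one Laurent series with a pole at a given point $x_0$ satisfies
(\ref{KS}) \cite{CM1989,Eremenko}, namely
\begin{equation}
u=120\nu\chi^{-3}-15b\chi^{-2}
+\frac{15(16\mu\nu-b^2)}{76\nu}\chi^{-1}+\cdots,\qquad \chi=x-x_0 .
\label{Laurent}
\end{equation}
Its Fuchs indices are the roots of
\begin{equation}
(j-3)(j-4)(j-5)+120=(j+1)(j^2-13j+60),
\label{indicial}
\end{equation}
that is, $-1$ and $j_\pm=(13\pm i\sqrt{71})/2$. The two constants attached to
$j_\pm$ produce the branching associated with chaos, and (\ref{Laurent}) is the
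solution for which both vanish. Yee, Conte and Musette \cite{YCM} looked for a
globally single-valued closed form of this series, valid for all values of the
parameters, which they called the \textit{general analytic solution}. Their
Pad\'e approximants suggested an elliptic function.

Hone \cite{Hone} showed that the sum is generically not elliptic, and Eremenko
\cite{Eremenko} that it is generically not meromorphic in $\C$. As Eremenko
points out, this does not exclude other explicit solutions, and it does not say
whether the remaining singularities are branch points, isolated essential
singularities or nonisolated ones. Conte, Ng and Wong \cite[Remark 4]{CNW},
discussing the Swift--Hohenberg equation together with KS, raise the possibility
of a single-valued solution with a movable natural boundary. Such solutions do
occur at order three, for instance in the equation of Chazy. To our knowledge
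the following has therefore remained open.

\medskip
\textbf{Problem}.
Find all single-valued solutions of (\ref{KS}), with no assumption on their
domain or on their singularities. Decide whether the sum of (\ref{Laurent}) has
a closed form, possibly multivalued.
\medskip

A solution is called single-valued here if its meromorphic continuation along
all possible paths yields at most one germ above each point. Our answer has
three parts, each valid for all values of the parameters.
\begin{enumerate}
\item
A circle of convergence of a solution carries finitely many singular points.
Each one is either the pole (\ref{Laurent}) or a branch point of infinite order
given by a convergent psi-series (Theorem \ref{thCircle}).
\item
Every solution which is not meromorphic in $\C$ has such a branch point. The
single-valued solutions are thus the known ones, and for generic parameters the
general analytic solution does not exist (Theorem \ref{thGlobal}).
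\item
The branched solutions obey no subequation of order one or two, even with
variable coefficients. In particular they have no closed form in terms of
solutions of linear ODEs, elliptic functions and Painlev\'e transcendents
(Theorem \ref{thIrred} and its corollary).
\end{enumerate}

In the proofs we set $u=-2\nu w$, so that
\begin{equation}
w'''=w^2+\alpha w''+\beta w'+\gamma,\qquad
\alpha=-\frac b\nu,\quad \beta=-\frac\mu\nu,\quad \gamma=\frac{A}{2\nu^2},
\label{eqw}
\end{equation}
and we write $W(\chi)=-60\chi^{-3}+\cdots$ for the series corresponding to
(\ref{Laurent}).

\section{Reminder on the solutions of nonzero codimension}

The earlier results closest to ours are the following.
\begin{enumerate}
\item
(Kuramoto and Tsuzuki \cite{KT}, Kudryashov \cite{Kud1988,Kud1990}, Fournier,
Spiegel and Thual \cite{FST})
For the parameters of Table \ref{Table1}, the sum of (\ref{Laurent}) is an
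explicit elliptic, trigonometric or rational function.
\item
(Eremenko \cite{Eremenko})
For complex parameters with $\nu\ne0$, these are the only nonconstant solutions
meromorphic in $\C$.
\item
(Thual and Frisch \cite{TF})
For $b=0$, a numerical study indicates that branch points cluster and form a
natural boundary.
\item
(Demina \cite{Demina}, Llibre and Valls \cite{LV})
Subequations with \emph{constant} coefficients have been studied at order one
by means of Puiseux series, and at order two for the Michelson system (the case
$b=0$), which is not Darboux integrable. We claim no novelty for these special
cases of Theorem \ref{thIrred}.
\end{enumerate}
Only the first two items are used below, and only to identify the meromorphic
solutions.

\begin{table}[h]
\caption{Parameters for which (\ref{KS}) has a nonconstant solution meromorphic
in $\C$. The first line stands for $b^2=16\mu\nu$ and includes $b=\mu=0$.}
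\label{Table1}
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$b^2/(\mu\nu)$ & $\nu A/\mu^3$ & solution\\ \hline\hline
$16$ & arbitrary & elliptic or degenerate elliptic\\ \hline
$0$ & $-4950/19^3,\ 450/19^3$ & cubic polynomial in $\tanh(k\chi/2)$\\ \hline
$144/47$ & $-1800/47^3$ & cubic polynomial in $\tanh(k\chi/2)$\\ \hline
$256/73$ & $-4050/73^3$ & cubic polynomial in $\tanh(k\chi/2)$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Local representation of the chaotic contribution}

The psi-series of (\ref{KS}) is well known \cite{TF,YCM}. We need its
convergence, and also a criterion ensuring that a given solution is represented
by it. Introduce
\begin{equation}
r=-\frac{3w}{w'},\qquad p=-\frac{r^3w}{60},\qquad q=\frac{3ww''}{4w'^2}.
\label{rpq}
\end{equation}
This is a biholomorphism from $\{ww'\ne0\}$ onto $\{rp\neq0\}$, with inverse
\begin{equation}
w=-60\,p\,r^{-3},\qquad w'=180\,p\,r^{-4},\qquad w''=-720\,pq\,r^{-5}.
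\label{inverse}
\end{equation}
For the function $-60\chi^{-3}$ one has $(r,p,q)=(\chi,1,1)$. Along the
solutions of (\ref{eqw}), the operator $Y=r\,\D/\D x$ is the vector field
\begin{equation}
\begin{aligned}
Yr&=r(4q-3),\qquad Yp=12p(q-1),\\
Yq&=8q^2-3q-5p+\alpha rq-\frac{\beta r^2}{4}-\frac{\gamma r^6}{720p},
\end{aligned}
\label{Y}
\end{equation}
which is holomorphic near the point $S=(0,1,1)$ and vanishes there.

\begin{lemma}\label{lemPsi}
There is a function $\Phi$, holomorphic near $0\in\C^3$, with $\Phi(0)=-60$ and
the following properties.
\begin{enumerate}
\item[(a)]
For all $x_0,c_+,c_-\in\C$, the psi-series
\begin{equation}
w=\chi^{-3}\,\Phi\bigl(\chi,\,c_+\chi^{j_+},\,c_-\chi^{j_-}\bigr),
\qquad \chi=x-x_0,
\label{psi}
\end{equation}
solves (\ref{eqw}) when $\arg\chi$ lies in any given bounded interval and
$|\chi|$ is small enough.
\item[(b)]
If $c_+=c_-=0$, it is the Laurent series $W$. Otherwise $x_0$ is a branch point
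of infinite order: for every $n$, the germs obtained after $0,1,\dots,n$ turns
on a small enough circle around $x_0$ are all different.
\item[(c)]
If $(r,p,q)\to S$ for some solution as $x\to x_0$ along a segment, then this
solution has the form (\ref{psi}) near the end of the segment.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear part of $Y$ at $S$ is block triangular, with diagonal blocks $(1)$
and $\left(\begin{smallmatrix}0&12\\-5&13\end{smallmatrix}\right)$. Its
eigenvalues $1,j_+,j_-$ have positive real parts. None of them equals
$n_0+n_+j_++n_-j_-$ with nonnegative integers of sum at least two, as a
comparison of real and imaginary parts shows. By Poincar\'e's theorem
\cite[Chap.~5]{Arnold}, every holomorphic vector field with this linear part is
diagonal and linear in suitable holomorphic coordinates.

In such coordinates $Y$ multiplies each nonconstant monomial by a number of real
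part at least one. Hence there is a holomorphic function $\chi(r,p,q)$ with
$Y\chi=r$ and $\chi(S)=0$. On the invariant plane $r=0$, it is constant along
the trajectories of $Y$, which tend to $S$ in negative time, so it vanishes
there. Thus $\chi=rh$ with $h$ holomorphic, and the relation $(4q-3)h+Yh=1$
gives $h(S)=1$.

The field $Z=hY=\chi\,\D/\D x$ has the same linear part as $Y$, and
$Z\chi=\chi$. Linearizing $Z$, we complete $\chi$ to a system of coordinates
$(\chi,\xi,\eta)$ centred at $S$, with $Z\xi=j_+\xi$ and $Z\eta=j_-\eta$. For
$\chi\neq0$, equation (\ref{eqw}) now reads
\[
\frac{\D\chi}{\D x}=1,\qquad
\chi\frac{\D\xi}{\D x}=j_+\xi,\qquad
\chi\frac{\D\eta}{\D x}=j_-\eta,
\]
and $w=\chi^{-3}\Phi(\chi,\xi,\eta)$ with $\Phi=-60ph^3$. This proves (a) and
(c). One turn around $x_0$ multiplies $c_\pm$ by $e^{2\pi ij_\pm}$, whose
modulus $e^{\mp\pi\sqrt{71}}$ is not one. Since different values of $(\xi,\eta)$
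give different values of $(w,w',w'')$, (b) follows.
\end{proof}

\section{On the singularities of a circle of convergence}

Lemma \ref{lemPsi} constructs singularities but does not exclude singularities
of another kind. For the Lorenz system, whether all singularities are psi-series
is Question 1.1 of Viswanath and \c{S}ahuto\u{g}lu \cite{VS}. For KS, we prove
that this holds for every singularity which can be touched by a disc.

\begin{theorem}\label{thCircle}
Let $w$ be a solution of (\ref{eqw}), holomorphic in an open disc $\Delta$, and
let $x_0\in\partial\Delta$ be a point at which it has no holomorphic extension.
Then, in $\Delta$ and near $x_0$, $w$ is given by (\ref{psi}) for some
$c_+,c_-$. There are only finitely many such points on $\partial\Delta$.
\end{theorem}

An affine change of $x$ and a rescaling of $w$ only modify
$\alpha,\beta,\gamma$. We may therefore assume $x_0=0$ and $\Delta=\{|x+1|<1\}$.
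The plan is to show that the expression
\[
Q[w]=3ww''-4w'^2,
\]
which vanishes for $w=-60\chi^{-3}$, is negligible as $x\to0$.

\subsection{Two bounds on the growth}

Set
\[
N_w=\max\bigl(|w|^{1/3},|w'|^{1/4},|w''|^{1/5}\bigr),\qquad d(x)=1-|x+1| .
\]
For $\lambda>0$, the rescaled function $y(t)=\lambda^3w(x+\lambda t)$ satisfies
$N_y(t)=\lambda N_w(x+\lambda t)$ and
\begin{equation}
y'''=y^2+\lambda\alpha y''+\lambda^2\beta y'+\lambda^6\gamma .
\label{scaled}
\end{equation}
By Cauchy's existence theorem, there is a constant $c>0$ such that, for
$0\le\lambda\le1$, every solution of (\ref{scaled}) with $N_y(0)\le1$ is
holomorphic and satisfies $N_y\le2$ in $|t|<c$.

\begin{lemma}\label{lemGrowth}
(a) $N_w(x)\ge c/|x|$ for $x\in\Delta$, $|x|<c$.

(b) For every $k\ge0$, $w^{(k)}=O(d^{-3-k})$ in $\Delta$.
\end{lemma}

\begin{proof}
(a) Take $\lambda=1/\max(1,N_w(x))$. Then $w$ extends holomorphically to the
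disc of centre $x$ and radius $c\lambda$, which therefore does not contain $0$.
Hence $\lambda\le|x|/c<1$, which is the claim.

(b) We use the rescaling argument of Zalcman \cite{Zalcman}. Suppose that
$d\,N_w$ is unbounded, and let $\rho_n$ increase to $1$. The maximum $M_n$ of
$(\rho_n-|x+1|)N_w(x)$ on $|x+1|\le\rho_n$ tends to infinity. Let it be reached
at $x_n$, and put $\lambda_n=1/N_w(x_n)\le1/M_n$. The functions
$y_n(t)=\lambda_n^3w(x_n+\lambda_nt)$ satisfy $N_{y_n}(0)=1$, and
$N_{y_n}\le2$ for $|t|\le M_n/2$. A subsequence converges to a bounded entire
solution of $y'''=y^2$. By Liouville's theorem this limit is constant, hence
zero, which contradicts $N_y(0)=1$. Thus $w=O(d^{-3})$, and Cauchy's
inequalities give the bounds on the derivatives.
\end{proof}

We now pass to the half-disc $H=\{|t|<1/5,\ \re t<0\}$, with the notation
\[
s=-(t+\bar t)>0,\qquad \tau=\im t,\qquad \delta=s+\tau^2<1 .
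\]
For $t\in H$ and $x=t+t^2$, the inequalities $|1+t|^2\le3/2$ and $s<2/5$ give
\[
1-|1+x|^2=s-\frac{s^2}{2}+2\tau^2-|t|^2|1+t|^2
\ge s-\frac{7s^2}{8}+\frac{\tau^2}{2}\ge\frac\delta2 .
\]
Hence $x\in\Delta$ and $d(x)\ge\delta/4$. Define in $H$
\[
v(t)=(1+2t)^3\,w(t+t^2).
\]
By Lemma \ref{lemGrowth}(b),
$v^{(k)}(t)=(1+2t)^{3+k}w^{(k)}(x)+O(\delta^{-2-k})$. Together with (\ref{eqw}),
this gives
\begin{gather}
v^{(k)}=O(\delta^{-3-k}),\qquad v'''-v^2=O(\delta^{-5}),
\label{vbounds}\\
Q[v](t)=(1+2t)^8\,Q[w](x)+O(\delta^{-7}).
\label{Qchange}
\end{gather}
The purpose of the quadratic change of variable is the term $\tau^2$ in
$\delta$, which ensures that
\begin{equation}
\iint_H\frac{\D s\,\D\tau}{\delta}\le\pi\int_0^1\frac{\D s}{\sqrt s}<\infty .
\label{integrable}
\end{equation}

\subsection{An identity between three squares}

The next lemma is the main step. The idea of combining integrations by parts
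with the positivity of quartic integrals is borrowed from the ``bootstrap''
bounds for hyperbolic surfaces \cite{Bonifacio,KMP}. The use of a finite
scale-invariant integral to identify a blow-up profile follows Giga and Kohn
\cite{GK}.

\begin{lemma}\label{lemKey}
If $v$ is holomorphic in $H$ and satisfies (\ref{vbounds}), then
\[
\iint_{H\cap\{|t|<1/10\}} s^{14}\,\bigl|Q[v]\bigr|^2\,\D s\,\D\tau<\infty .
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\theta\ge0$ with compact support in $|t|<1/5$, equal to
$1$ for $|t|\le1/10$. For $\varepsilon>0$ set $\sigma=\max(s-\varepsilon,0)$, so
that $\sigma\le\delta$. In this proof, $O(1)$ means bounded as
$\varepsilon\to0$.

Consider polynomials with real coefficients and no constant term in the symbols
$v,v',v'',\dots$, where $v^{(k)}$ has weight $3+k$. For $P,R$ homogeneous of
weights $k,l$, define
\begin{equation}
\br PR=\re\iint_H\theta\,P\,\overline R\;
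\frac{\sigma^{k+l-2}}{(k+l-2)!}\,\D s\,\D\tau .
\label{form}
\end{equation}
Extend this by bilinearity to sums of terms of different weights. The resulting
form is symmetric. Write $P\sim\tilde P$ if $\br{P-\tilde P}{R}=O(1)$ for every
$R$. There are two rules of computation,
\begin{equation}
P'\sim P,\qquad P\,v'''\sim P\,v^2 .
\label{rules}
\end{equation}

To prove the first, let $n=k+l-1$. The function $\theta P\overline R\sigma^n/n!$
is $C^1$ with compact support in $H$, so its derivative $\partial/\partial t$
has integral zero. Since $\partial\overline R/\partial t=0$ and
$\partial s/\partial t=-1$,
\[
\br{P'}{R}-\br PR=-\re\iint_H\frac{\partial\theta}{\partial t}\,
P\,\overline R\,\frac{\sigma^n}{n!}\,\D s\,\D\tau .
\]
The right-hand side is $O(1)$, because $\delta$ has a positive lower bound on
the part of $H$ where $\partial\theta/\partial t\neq0$. For the second rule, the
integrand of $\br{P(v'''-v^2)}{R}$ is
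$O(\delta^{-k-5-l}\sigma^{k+l+4})=O(1/\delta)$ by (\ref{vbounds}), and
(\ref{integrable}) applies.

Put $f=vv'$ and $g=v'^2$. The first rule, applied in turn to
$v^2,\ f,\ g,\ vv'',\ v'v''$, gives
\begin{gather}
v^2\sim2f,\qquad vv''\sim f-g,\qquad v'v''\sim\frac g2,
\label{red1}\\
vv'''\sim f-\frac{3g}{2},\qquad v'v'''\sim\frac g2-v''^2 .
\nonumber
\end{gather}
The two rules together give $vv'''\sim v^3\sim3v^2v'\sim3v'v'''$, and therefore
\begin{equation}
v''^2\sim g-\frac f3 .
\label{red2}
\end{equation}

Now introduce the two real functions
\[
F=\sigma|v'|^2-6\re(v'\overline v),\qquad
G=\im\bigl(v''\,(\sigma\overline{v'}-3\overline v)\bigr).
\]
They are chosen so as to vanish for $v=-60t^{-3}$ and $\varepsilon=0$. From
$2(\re z)^2=|z|^2+\re z^2$ and $2(\im z)^2=|z|^2-\re z^2$, we get
\begin{align*}
F^2&=\sigma^2|g|^2-12\sigma\re(g\overline f)+18|f|^2
+18\re\bigl(g\,\overline{v^2}\bigr),\\
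2G^2&=|\sigma v'v''-3vv''|^2
-\re\Bigl(v''^2\;\overline{(\sigma^2g-6\sigma f+9v^2)}\Bigr).
\end{align*}
The weights of $v^2,f,g,vv'',v'v'',v''^2$ are $6,7,8,8,9,10$. By the definition
(\ref{form}), we thus have exactly
\begin{align*}
J_1:=\frac{1}{12!}\iint_H\theta\sigma^{12}F^2
&=182\br gg-156\br gf+18\br ff+18\br{g}{v^2},\\
J_2:=\frac{2}{14!}\iint_H\theta\sigma^{14}G^2
&=240\br{v'v''}{v'v''}-90\br{v'v''}{vv''}+9\br{vv''}{vv''}\\
&\qquad-\br{v''^2}{240g-90f+9v^2},\\
J_3:=\frac{1}{14!}\iint_H\theta\sigma^{14}|Q[v]|^2
&=\br{3vv''-4g}{3vv''-4g}.
\end{align*}
Substituting (\ref{red1}) and (\ref{red2}), we find
\[
\begin{array}{rcrcrcrl}
J_1&=& 18\br ff&-&120\br fg&+&182\br gg&+\ O(1),\\[2pt]
J_2&=&-15\br ff&+& 89\br fg&-&126\br gg&+\ O(1),\\[2pt]
J_3&=&  9\br ff&-& 42\br fg&+& 49\br gg&+\ O(1).
\end{array}
\]
With the multipliers $19,36,22$, the three columns give
\[
342-540+198=0,\qquad -2280+3204-924=0,\qquad 3458-4536+1078=0 .
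\]
Consequently
\begin{equation}
19J_1+36J_2+22J_3=O(1).
\label{identity}
\end{equation}
The three integrals are nonnegative, so $J_3=O(1)$. The lemma follows by
monotone convergence as $\varepsilon\to0$.
\end{proof}

\subsection{Identification of the singularity}

\begin{proof}[Proof of Theorem \ref{thCircle}]
Let $t\to0$ in the sector $|\arg(-t)|\le\pi/3$, where $\delta\ge s\ge|t|$. On
the disc $B$ of centre $t$ and radius $|t|/4$ one has $s\ge|t|/2$. The mean
value inequality and Lemma \ref{lemKey} give
\[
|t|^{16}\,|Q[v](t)|^2\le\mathrm{const}\iint_B s^{14}|Q[v]|^2\,\D s\,\D\tau
\longrightarrow0 .
\]
By (\ref{Qchange}), it follows that
\begin{equation}
Q[w](x)=o(|x|^{-8})\qquad\text{as } x\to0,\quad |\arg(-x)|\le\pi/4 .
\label{Qsmall}
\end{equation}

Take any sequence of negative numbers $x_n\to0$, and set
\[
\lambda_n=1/N_w(x_n),\qquad y_n(t)=\lambda_n^3\,w(x_n+\lambda_nt).
\]
By Lemma \ref{lemGrowth}(a), $\lambda_n\le|x_n|/c\to0$. A subsequence of $y_n$
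converges in $|t|<c$ to a solution of $y'''=y^2$ with $N_y(0)=1$. For
$|t|\le c/2$, the point $x_n+\lambda_nt$ is within $|x_n|/2$ of $x_n$, so
(\ref{Qsmall}) gives
\[
Q[y_n](t)=\lambda_n^8\,Q[w](x_n+\lambda_nt)\longrightarrow0 .
\]
Hence $Q[y]=0$, while $y\not\equiv0$. Since
$(y^{-1/3})''=-\frac19y^{-7/3}Q[y]$, the function $y^{-1/3}$ is affine, and the
equation $y'''=y^2$ then forces $y=-60(t-t_0)^{-3}$ with $t_0\ne0$.

The coordinates (\ref{rpq}) of $y_n$ at $t=0$ therefore tend to $(-t_0,1,1)$.
Those of $w$ at $x_n$ are the same, except that $r$ is multiplied by
$\lambda_n$, so they tend to $S$. As the sequence $x_n$ was arbitrary,
$(r,p,q)\to S$ along the negative axis. Lemma \ref{lemPsi}(c) gives (\ref{psi})
on this axis, and analytic continuation gives it in $\Delta$ near $0$.

Finally, (\ref{psi}) extends $w$ across $\partial\Delta$ at all points close to
$0$ other than $0$. The singular points on $\partial\Delta$ thus form a compact
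discrete set, which is finite.
\end{proof}

\section{Impossibility of a global suppression of the chaotic contribution}

\begin{theorem}\label{thGlobal}
Let $u$ be a solution of (\ref{KS}), meromorphic near a point $x_1$, and let
$\Delta$ be the largest open disc centred at $x_1$ to which it extends
meromorphically. Then either
\begin{enumerate}
\item
$\Delta=\C$, and $u$ is constant or one of the solutions of Table \ref{Table1};
or
\item
$\partial\Delta$ contains a branch point of infinite order, of the form
(\ref{psi}) with $(c_+,c_-)\ne(0,0)$.
\end{enumerate}
In particular, every solution which is single-valued, or which has a bounded
number of determinations, belongs to the first case.
\end{theorem}

\begin{proof}
If $\Delta=\C$, Eremenko's theorem applies. Otherwise there is a point
$x_0\in\partial\Delta$ at which $w=-u/(2\nu)$ has no meromorphic extension.

By Lemma \ref{lemPsi}, the series $W$ converges for $0<|\chi|<\rho$ with some
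$\rho>0$. Suppose that $w$ has a pole $x_2\in\Delta$ with $|x_2-x_0|<\rho$. By
uniqueness of the Laurent series, $w(x)=W(x-x_2)$ on the convex set
$\Delta\cap\{|x-x_2|<\rho\}$. This extends $w$ meromorphically to $x_0$, a
contradiction.

Therefore $w$ is holomorphic in a small disc contained in $\Delta$ and tangent
to $\partial\Delta$ at $x_0$. Theorem \ref{thCircle} gives the representation
(\ref{psi}), and $(c_+,c_-)\neq(0,0)$ because $x_0$ is not a pole.
\end{proof}

Outside Table \ref{Table1}, every nonconstant solution is thus infinitely
branched. This applies to the sum of (\ref{Laurent}): if $c_+=c_-=0$ is imposed
at one singularity, these constants reappear at another one.

\medskip
\textit{Remark}.
For bounded $\arg\chi$, the psi-series (\ref{psi}) differs from $W(\chi)$ by
$O(|\chi|^{7/2})$. A branch point therefore has exactly the same divergent terms
as a triple pole. This may explain why the Pad\'e approximants of \cite{YCM}
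appear to show only triple poles.

\section{Nonexistence of subequations}

Theorem \ref{thGlobal} alone does not forbid a multivalued closed form, and such
forms do exist for related equations \cite{CMNW}. We now exclude them. The two
tools, valuations and terms of highest weight, come from the proofs of
irreducibility of the Painlev\'e equations \cite{Nishioka,UW}.

\begin{theorem}\label{thIrred}
Let $u$ be a germ of solution of (\ref{KS}) which does not extend to a
meromorphic function in $\C$. Let $K\supset\C$ be any differential field of
meromorphic germs at the same point. Then either $u$ is algebraic over $K$, or
$u,u',u''$ are algebraically independent over $K$.
\end{theorem}

We must show that the transcendence degree of $L=K(w,w',w'')$ over $K$ is
neither one nor two. We may replace $K$ by its algebraic closure, to which the
derivation extends uniquely.

\subsection{Subequations of order one}

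Suppose that the degree is one. Then $w\notin K$, so $w$ has a pole at some
place of the function field $L/K$. A uniformizer $\varpi\in L$ at this place
gives an embedding $L\subset K((\varpi))$. The formula
\[
\Bigl(\sum a_n\varpi^n\Bigr)'
=\sum a_n'\varpi^n+\frac{\varpi'}{\varpi}\sum na_n\varpi^n
\]
defines a derivation of $K((\varpi))$. It agrees with the given one on
$K(\varpi)$, hence on its algebraic extension $L$.

If $\varpi'/\varpi$ had no pole, differentiation would not increase the order of
poles, and the term $w^2$ of (\ref{eqw}) could not be balanced. So
$\varpi'/\varpi=\kappa\varpi^{-m}+\cdots$ with $m\ge1$ and $\kappa\ne0$, and
\[
(a\varpi^n)'=n\kappa a\,\varpi^{n-m}+\text{terms of higher order}.
\]
We can thus solve $z'=1$ term by term, with $z=\varpi^m/(m\kappa)+\cdots$. Then
$K((\varpi))=K((z^{1/m}))$, and the balance of the leading terms in (\ref{eqw})
gives $w=-60z^{-3}+\cdots$.

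The series $W(z)$ is also a solution in this field, and the difference
$e=w-W(z)$ satisfies
\[
e'''=\bigl(w+W(z)\bigr)e+\alpha e''+\beta e' .
\]
If $e\ne0$, its leading term is $e_0z^{j-3}$ with $j$ rational and positive. The
coefficient of $z^{j-6}$ shows that $j$ is a root of (\ref{indicial}), which is
impossible. Hence $w=W(z)$ and $w'=W'(z)$.

By assumption, $P(w,w')=0$ for some nonzero polynomial $P$ over $K$. Write
$P=\sum k_iP_i$, where the $k_i\in K$ are linearly independent over $\C$ and the
$P_i$ are nonzero polynomials over $\C$. Since $W$ has complex coefficients,
identification of the powers of $z$ gives $P_i(w,w')=0$ for each $i$.

Such a relation persists under analytic continuation, up to the branch point
$x_0$ of Theorem \ref{thGlobal}. As $x\to x_0$ along a ray, $w\to\infty$, so
$w'$ is a convergent Puiseux series in $1/w$. By (\ref{psi}) its leading term is
a multiple of $w^{4/3}$. Then $x-x_0=\int_\infty^w\D w/w'$ is also a convergent
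Puiseux series in $1/w$. By inversion $w$ has finitely many branches around
$x_0$, a contradiction.

\subsection{Subequations of order two}

Suppose that the degree is two. The relations between $w,w',w''$ are then the
multiples of one irreducible polynomial $P\in K[X_0,X_1,X_2]$. Give $X_k$ the
weight $3+k$. The total derivative defined by (\ref{eqw}) is the sum of
\[
D_0=X_1\frac{\partial}{\partial X_0}+X_2\frac{\partial}{\partial X_1}
+X_0^2\frac{\partial}{\partial X_2},
\]
which raises the weight by one, and of terms which do not raise it (among them
the derivation of the coefficients). The total derivative of $P$ is a multiple
of $P$. The quotient has weight at most one, so it lies in $K$. Therefore $D_0$
annihilates the part of highest weight of $P$.

Decomposing this part on a basis of $K$ over $\C$, we obtain a nonconstant
homogeneous $I\in\C[X_0,X_1,X_2]$ with $D_0I=0$. Each irreducible factor $I_1$
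of $I$ is homogeneous and divides $D_0I_1$. Since no monomial has weight one,
$D_0I_1=0$. We may thus assume that $I$ is irreducible, of weight $\ell>0$.

By (\ref{inverse}), $I=r^{-\ell}\Psi(p,q)$. Take the field (\ref{Y}) with
$\alpha=\beta=\gamma=0$, for which the equations for $(p,q)$ do not involve $r$.
The relation $YI=0$ reads $Y\Psi=\ell(4q-3)\Psi$. As in Lemma \ref{lemPsi}, this
planar field has linearizing coordinates $(\xi,\eta)$ at $(1,1)$, with
eigenvalues $j_\pm$, and there is a holomorphic $\psi(p,q)$ with $Y\psi=4q-4$.
Then
\[
Y\bigl(e^{-\ell\psi}\Psi\bigr)=\ell\,e^{-\ell\psi}\Psi .
\]
Every monomial $\xi^{n_+}\eta^{n_-}$ of $e^{-\ell\psi}\Psi$ must satisfy
$n_+j_++n_-j_-=\ell$, that is, $n_+=n_-=n$ and $\ell=13n$. So $I$ is locally the
product of $(\xi\eta)^n$ and a nonvanishing function. An irreducible polynomial
vanishes to order one at the generic point of its zero set, hence $n=1$ and
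$\ell=13$.

It remains to examine $I=a_1X_0^3X_1+a_2X_0X_2^2+a_3X_1^2X_2$, for which
\[
D_0I=(3a_1+a_3)X_0^2X_1^2+(a_1+2a_2)X_0^3X_2+(a_2+2a_3)X_1X_2^2 .
\]
This vanishes only if $a_3=-3a_1$, $a_2=6a_1$ and $13a_1=0$, that is, only if
$I=0$. This contradiction completes the proof of Theorem \ref{thIrred}.
\hfill$\square$

\subsection{Consequence for closed forms}

Consider a tower $\C=K_0\subset K_1\subset\dots\subset K_n$ of differential
fields of meromorphic germs, in which each $K_{i+1}$
\begin{enumerate}
\item
either has transcendence degree at most two over $K_i$,
\item
or is generated by a fundamental system of solutions of a linear homogeneous
ODE, of any order, with coefficients in $K_i$.
\end{enumerate}
The first kind of step covers algebraic operations, quadratures and
exponentials, as well as the Weierstrass functions and the Painlev\'e
transcendents of any argument already constructed.

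\begin{corollary}
A solution of (\ref{KS}) which is algebraic over $K_n$ is constant or belongs to
Table \ref{Table1}.
\end{corollary}

\begin{proof}
Suppose not, so that Theorem \ref{thIrred} applies to $u$. Choose $i$ such that
$u$ is transcendental over $K_i$ and algebraic over $K_{i+1}$. Then $u,u',u''$
are independent over $K_i$, so the step is of the second kind. It is a
Picard--Vessiot extension, whose Galois group $\Gamma$ is a linear algebraic
group, and we use the Galois correspondence \cite[Chap.~1]{vdPS}.

Some coefficient $a$ of the minimal polynomial of $u$ over $K_{i+1}$ is
transcendental over $K_i$, and so is not fixed by the identity component of
$\Gamma$. This component is generated by its closed connected subgroups of
dimension one. One of them therefore moves $a$; let $M$ be its fixed field.
Then $K_{i+1}$ has transcendence degree one over $M$, and $M$ is algebraically
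closed in $K_{i+1}$. Since $a\notin M$, $a$ is transcendental over $M$, and
hence so is $u$. Thus $M(u,u',u'')$ has transcendence degree exactly one over
$M$, contrary to Theorem \ref{thIrred}.
\end{proof}

\section{Conclusion}

The constants and the solutions of Table \ref{Table1} were known to be the only
solutions of (\ref{KS}) meromorphic in $\C$. They are also the only
single-valued ones, and the only ones with a closed form in the sense above.
The problem posed in \cite{YCM} thus has a negative answer for all other values
of the parameters.

Theorem \ref{thCircle} does not describe singular points which no disc of
holomorphy touches. It is therefore compatible with the accumulation of branch
points observed in \cite{TF}. We do not know whether an identity like
(\ref{identity}) exists for the Swift--Hohenberg equation, the Lorenz system or
the complex Ginzburg--Landau equation.

\begin{thebibliography}{99}

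\bibitem{Arnold} V.~I.~Arnold,
\textit{Geometrical methods in the theory of ordinary differential equations},
2nd ed.\ (Springer, New York, 1988).

\bibitem{Bonifacio} J.~Bonifacio,
Bootstrapping closed hyperbolic surfaces,
JHEP {\bf 03} (2022) 093.

\bibitem{CM1989} R.~Conte and M.~Musette,
Painlev\'e analysis and B\"acklund transformation in the Kuramoto--Sivashinsky
equation, J.~Phys.~A {\bf 22} (1989) 169--177.

\bibitem{CMNW} R.~Conte, M.~Musette, T.~W.~Ng and C.~Wu,
Methods for exact solutions of nonlinear ordinary differential equations,
arXiv:2503.00834.

\bibitem{CNW} R.~Conte, T.~W.~Ng and K.~K.~Wong,
Exact meromorphic stationary solutions of the real cubic Swift--Hohenberg
equation, Stud.~Appl.~Math.~{\bf 129} (2012) 117--131. arXiv:1202.3579.

\bibitem{Demina} M.~V.~Demina,
Classifying algebraic invariants and algebraically invariant solutions,
Chaos Solitons Fractals {\bf 140} (2020) 110219.

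\bibitem{Eremenko} A.~Eremenko,
Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation,
J.~Math.~Phys.~Anal.~Geom.~{\bf 2} (2006) 278--286. arXiv:nlin/0504053.

\bibitem{FST} J.-D.~Fournier, E.~A.~Spiegel and O.~Thual,
Meromorphic integrals of two nonintegrable systems,
\textit{Nonlinear dynamics}, 366--373, ed.~G.~Turchetti
(World Scientific, Singapore, 1989).

\bibitem{GK} Y.~Giga and R.~V.~Kohn,
Asymptotically self-similar blow-up of semilinear heat equations,
Comm.~Pure Appl.~Math.~{\bf 38} (1985) 297--319.

\bibitem{Hone} A.~N.~W.~Hone,
Non-existence of elliptic travelling wave solutions of the complex
Ginzburg--Landau equation, Physica D {\bf 205} (2005) 292--306.

\bibitem{KMP} P.~Kravchuk, D.~Maz\'a\v{c} and S.~Pal,
Automorphic spectra and the conformal bootstrap,
Comm.~Amer.~Math.~Soc.~{\bf 4} (2024) 1--63.

\bibitem{Kud1988} N.~A.~Kudryashov,
Exact soliton solutions of the generalized evolution equation of wave dynamics,
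J.~Appl.~Math.~Mech.~{\bf 52} (1988) 361--365.

\bibitem{Kud1990} N.~A.~Kudryashov,
Exact solutions of the generalized Kuramoto--Sivashinsky equation,
Phys.~Lett.~A {\bf 147} (1990) 287--291.

\bibitem{KT} Y.~Kuramoto and T.~Tsuzuki,
Persistent propagation of concentration waves in dissipative media far from
thermal equilibrium, Prog.~Theor.~Phys.~{\bf 55} (1976) 356--369.

\bibitem{LV} J.~Llibre and C.~Valls,
The Michelson system is neither global analytic, nor Darboux integrable,
Physica D {\bf 239} (2010) 414--419.

\bibitem{Nishioka} K.~Nishioka,
A note on the transcendency of Painlev\'e's first transcendent,
Nagoya Math.~J.~{\bf 109} (1988) 63--67.

\bibitem{vdPS} M.~van der Put and M.~F.~Singer,
\textit{Galois theory of linear differential equations}
(Springer, Berlin, 2003).

\bibitem{TF} O.~Thual and U.~Frisch,
Natural boundary in the Kuramoto model,
\textit{Combustion and nonlinear phenomena}, 327--336,
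eds.~P.~Clavin, B.~Larrouturou and P.~Pelc\'e
(\'Editions de physique, Les Ulis, 1986).

\bibitem{UW} H.~Umemura and H.~Watanabe,
Solutions of the second and fourth Painlev\'e equations, I,
Nagoya Math.~J.~{\bf 148} (1997) 151--198.

\bibitem{VS} D.~Viswanath and S.~\c{S}ahuto\u{g}lu,
Complex singularities and the Lorenz attractor,
SIAM Review {\bf 52} (2010) 294--314. arXiv:0901.4968.

\bibitem{YCM} T.-L.~Yee, R.~Conte and M.~Musette,
Sur la ``solution analytique g\'en\'erale'' d'une \'equation diff\'erentielle
chaotique du troisi\`eme ordre,
IRMA Lectures in Mathematics and Theoretical Physics
(de Gruyter, Berlin, 2003). arXiv:nlin/0302056.

\bibitem{Zalcman} L.~Zalcman,
A heuristic principle in complex function theory,
Amer.~Math.~Monthly {\bf 82} (1975) 813--817.

\end{thebibliography}
\end{document}
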